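\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharp bounds on the minimal periods of semilinear evolution equations in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an operator on a Banach space with $\|z(z+A)^{-1}\|\le M$ in the right half-plane, and let $\|f(u)-f(v)\|\le L\|A^\alpha(u-v)\|$ with $0\le\alpha<1$. We show that the period $T$ of any periodic orbit of $\dot u=-Au+f(u)$ satisfies
$$
LT^{1-\alpha}\ge cM^{-1-\alpha}
$$
with an absolute constant $c$, and that this is optimal, apart from the value of $c$, for all $\alpha$ and $M$. Although the bound is uniform in $\alpha$, it fails for $\alpha=1$. For non-negative multiplication operators on $L^p$ we find the exact constant for an interval of exponents $p$. In particular, Yorke's bound $T\ge2\pi/L$ holds in $L^p$ for $5/3\le p\le4$.
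\end{abstract}

\section{Introduction}

Yorke (1969) showed that if $f$ has Lipschitz constant $L$ on Euclidean space, then $\dot x=f(x)$ has no periodic orbit of period $T<2\pi/L$. The same is true in Hilbert spaces (Lasota \& Yorke, 1971), while in general Banach spaces the sharp bound is $T\ge6/L$ (Busenberg et al., 1986, 1989). In $\ell^p$ and $L^p$, Nieuwenhuis et al.\ (2014) obtained explicit constants larger than $6$ for $p$ between about $1.43$ and $3.35$. They left the optimal constant open for $p\ne2$, and asked whether the bound $2\pi/L$ characterises Hilbert spaces.

Robinson \& Vidal-L\'opez (2006, 2013) studied the corresponding question for
\begin{equation}\label{PDE}
\dot u=-Au+f(u),
\end{equation}
where
\begin{equation}\label{Lip}
\|f(u)-f(v)\|\le L\|A^\alpha(u-v)\|.
\end{equation}
For a non-negative self-adjoint $A$ on a Hilbert space and $0\le\alpha<1$ they proved that $T\ge K_\alpha L^{-1/(1-\alpha)}$. \'Cwiszewski \& Klinikowski (2020) improved the constant. The strongest results that we know of are due to Herzog \& Kunstmann (2024). In the self-adjoint case they found the optimal bound,
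\begin{equation}\label{HK}
LT^{1-\alpha}\ge\frac{(2\pi)^{1-\alpha}}{\sqrt{\alpha^\alpha(1-\alpha)^{1-\alpha}}},
\end{equation}
and included $\alpha=1$. They also showed that if $-A$ generates a bounded analytic semigroup on a Banach space and $\alpha<1$, then $LT^{1-\alpha}$ is bounded below by a positive constant that depends on $\alpha$ and on the semigroup.

Here we determine this dependence. A densely defined operator $-A$ generates a bounded analytic semigroup precisely when, for some $M\ge1$,
\begin{equation}\label{sector}
\|z(z+A)^{-1}\|\le M\qquad\mbox{for all }z\ne0\mbox{ with }\Re z\ge0.
\end{equation}
Non-negative self-adjoint operators have $M=1$. We prove that for $0\le\alpha<1$
\begin{equation}\label{main}
LT^{1-\alpha}\ge cM^{-1-\alpha},
\end{equation}
where $c>0$ is an absolute constant, and that only the value of $c$ can be improved. Since (\ref{main}) does not degenerate as $\alpha\to1$, and (\ref{HK}) holds at $\alpha=1$, one might expect (\ref{main}) to hold there too. It does not: a single operator with $M=3$ admits periodic orbits for arbitrarily small $L$.

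We also obtain exact constants outside Hilbert spaces. By the spectral theorem, (\ref{HK}) is a statement about multiplication operators on $L^2$. We show that it remains true, and optimal, on $L^p$ when $|1/p-1/2|\le(1-\alpha)/10$, and for all $5/3\le p\le4$ when $\alpha=0$. Taking $A=0$ gives the optimal constant in $\ell^p$ for these $p$, and answers the question of Nieuwenhuis et al.\ in the negative. Some restriction on $p$ is necessary, but we have not determined the exact range, nor the best value of $c$ in (\ref{main}).

Section \ref{ODE} treats ordinary differential equations in $L^p$ by means of a weighted inequality of Wirtinger type. Section \ref{SEE} contains the results for (\ref{PDE}), and Section \ref{App} gives applications.

Throughout, a periodic orbit is a non-constant periodic solution in $C^1(\R;X)\cap C(\R;D(A))$; for $\alpha<1$ periodic mild solutions have this regularity (Henry, 1981, Chapter 3). All our lower bounds use the Lipschitz condition only at pairs of points on the orbit. We write $\hat v_k$ for the Fourier coefficients of a $2\pi$-periodic function $v$, and $c,C$ for positive absolute constants.

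\section{Lipschitz ordinary differential equations}\label{ODE}

As in Busenberg et al.\ (1986), we compare the differences of a periodic function with those of its derivative. The new ingredient is the weight given to these differences. For a $2\pi$-periodic function $v$ set
$$
\D v(y,\xi)=\frac{v(y+\xi)-v(y-\xi)}{2\sin\xi},\qquad 0<y<2\pi,\quad 0<\xi<\pi .
$$
Let $\av{\cdot}$ denote the integral with respect to the probability measure $\pi^{-2}\sin^2\xi\,\d y\,\d\xi$, and let $E$ denote the average over $\xi$ alone. Write $|F|_p=\av{|F|^p}^{1/p}$ and $c_p=|\cos y|_p$, so that $c_2^2=1/2$ and $c_4^4=3/8$.

The functions $\chi_k(\xi)=\sin k\xi/\sin\xi$, $k\ge1$, are orthonormal polynomials in $\cos\xi$ of degree $k-1$, with $\chi_1=1$. If $\phi$ is a real trigonometric polynomial, then
\begin{equation}\label{W}
\D\phi=W_z:=\sum_{k\ge1}\Re(z_k\e^{iky})\chi_k(\xi),\qquad z_k=2i\hat\phi_k.
\end{equation}
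Thus $EW_z=\Re(z_1\e^{iy})$: the projection onto the first harmonic has become a conditional expectation. This lets us use the martingale inequality
\begin{equation}\label{RX}
|F|_p^2\le|EF|_p^2+(p-1)|F-EF|_p^2\qquad(2\le p<\infty),
\end{equation}
which holds with the inequality reversed for $1<p\le2$ (Rio, 2009; Ricard \& Xu, 2016).

We need three estimates for $W_z$. The first is a form of the sharp Strichartz inequality of Foschi (2007), and appears in Bizo\'n et al.\ (2019); we include the short proof.

\begin{lemma}\label{three}
Let $F=W_z$, where $z$ is finitely supported. For $4/3\le p\le4$ put $\nu=2-4/p$ and $\gamma_p=\frac1{p-1}+\frac{p-2}{p+2}$. Then
\begin{equation}\label{e1}
|F|_4^2\le c_4^2\sum_kk|z_k|^2 .
\end{equation}
If $p\ge2$ then
\begin{align}
|F|_p^2&\le\tfrac12(3/2)^{\nu/2}\sum_kk^\nu|z_k|^2,\label{e2}\\
|F|_p^2&\ge c_p^2\Big(|z_1|^2+\gamma_p\sum_{k\ge2}|z_k|^2\Big).\label{e3}
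\end{align}
If $p\le2$ then (\ref{e2}) and (\ref{e3}) hold with the inequalities reversed.
\end{lemma}

\begin{proof}
Write $F=\Re Z$ with $Z=\sum z_k\e^{iky}\chi_k$. Clearly $\av{Z^4}=0$. Also $\av{Z^3\bar Z}=0$, because $\chi_k\chi_l\chi_m$ has lower degree than $\chi_{k+l+m}$. Hence $\av{F^4}=\frac38\av{|Z|^4}$. Since $\chi_k\chi_l=\sum_{j=1}^{\min(k,l)}\chi_{k+l+1-2j}$, the Cauchy--Schwarz inequality gives
$$
\av{|Z|^4}=\sum_{n,j}\Big|\sum_{\substack{k+l=n\\k,l\ge j}}z_kz_l\Big|^2
\le\sum_{k,l}|z_kz_l|^2\sum_{j=1}^{\min(k,l)}(k+l+1-2j)=\sum_{k,l}kl|z_kz_l|^2,
$$
which proves (\ref{e1}).

Inequality (\ref{e2}) is an identity for $p=2$ and is (\ref{e1}) for $p=4$. For intermediate $p$ it follows by complex interpolation of weighted $\ell^2$ spaces. Complexifying the real-linear map $z\mapsto W_z$ does not increase its norm, since $|F_1+iF_2|_p^2\le|F_1|_p^2+|F_2|_p^2$ for $p\ge2$. For $p\le2$, take $\zeta_k=k^\nu z_k$ in
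$$
\tfrac12\sum_k k^\nu|z_k|^2=\av{W_zW_\zeta}\le|W_z|_p|W_\zeta|_{p'}
$$
and apply (\ref{e2}) with the conjugate exponent $p'$, for which $2-4/p'=-\nu$.

For (\ref{e3}), translate in $y$ so that $z_1\ge0$, and let $w=c_p^{2-p}|\cos y|^{p-2}$. By H\"older's inequality $|F|_p^2\ge\av{wF^2}$ if $p\ge2$, and the reverse holds if $p\le2$. Averaging first over $\xi$,
$$
\av{wF^2}=\tfrac12\av{w}\sum_k\big(|z_k|^2+\rho_k\Re z_k^2\big),\qquad\rho_k=\av{w\cos2ky}/\av{w}.
$$
Integration by parts gives
$$
\av{w}=\frac{p}{p-1}c_p^2,\qquad\rho_0=1,\qquad\rho_k=\frac{p-2k}{p+2k-2}\,\rho_{k-1}.
$$
The term with $k=1$ therefore equals $c_p^2|z_1|^2$, and $|\rho_k|\le|\rho_2|$ for $k\ge2$. Finally, $\rho_2=\frac{(p-2)(p-4)}{p(p+2)}$ has the sign of $2-p$ or vanishes, and $\frac12\av{w}(1+\rho_2)=c_p^2\gamma_p$. This gives both versions of (\ref{e3}).
\end{proof}

Our substitute for Wirtinger's inequality is as follows. Here and below $(\Omega,\mu)$ is a $\sigma$-finite measure space.

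\begin{lemma}\label{Wirt}
Suppose that $0<\sigma\le1$ and $|1/p-1/2|\le\sigma/10$, or that $\sigma=1$ and $5/3\le p\le4$. Let $v$ and $g$ be continuous $2\pi$-periodic functions with values in the real space $X=L^p(\Omega,\mu)$. If $|\hat v_k|\le k^{-\sigma}|\hat g_k|$ almost everywhere on $\Omega$ for every $k\ge1$, then
$$
\av{\|\D v\|_X^p}\le\av{\|\D g\|_X^p}.
$$
\end{lemma}

\begin{proof}
The Fej\'er means of $v$ and $g$ satisfy the same hypothesis. They are averages of translates, so passing to them does not increase $\av{\|\D g\|_X^p}$. By Fatou's lemma we may therefore assume that $v$ and $g$ are trigonometric polynomials. By Fubini's theorem and (\ref{W}), it then suffices to show that
$$
|F|_p\le|H|_p\qquad\mbox{when}\qquad F=W_z,\quad H=W_\zeta,\quad|z_k|\le k^{-\sigma}|\zeta_k|.
$$

\emph{Case 1: $|1/p-1/2|\le\sigma/10$.} Here $|\nu|\le2\sigma/5$ and $p-1=(2+\nu)/(2-\nu)$. Put $\beta=(p-1)^2(3/2)^{\nu/2}$. Then $|\log\beta|$ is a convex function of $|\nu|$ that vanishes at $0$, and at $|\nu|=2/5$ it equals $2.2\log(3/2)<1.6\log2$. Hence $|\log\beta|\le4|\nu|\log2$, and so
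$$
k^{-2\sigma}\le\beta k^\nu\le k^{2\sigma}\qquad(k\ge2).
$$
If $p\ge2$, then (\ref{RX}), (\ref{e2}) and (\ref{e3}) give
$$
|F|_p^2\le c_p^2|z_1|^2+\sum_{k\ge2}\frac{\beta k^\nu|z_k|^2}{2(p-1)}
\le c_p^2|\zeta_1|^2+\sum_{k\ge2}\frac{|\zeta_k|^2}{2(p-1)}\le|H|_p^2,
$$
since $c_p^2\ge1/2$ and $\gamma_p\ge1/(p-1)$. If $p\le2$, these two bounds are reversed along with (\ref{RX}), (\ref{e2}) and (\ref{e3}), and we obtain
$$
|H|_p^2\ge c_p^2|\zeta_1|^2+\sum_{k\ge2}\frac{\beta k^\nu|\zeta_k|^2}{2(p-1)}
\ge c_p^2|z_1|^2+\sum_{k\ge2}\frac{|z_k|^2}{2(p-1)}\ge|F|_p^2 .
$$
When $\sigma=1$ this covers $5/3\le p\le5/2$.

\emph{Case 2: $\sigma=1$ and $2<p\le4$.} By homogeneity and continuity we may take $|\zeta_1|=1$. Put $\tau=p/2-1\in(0,1]$ and $S=\frac12\sum_{k\ge2}|\zeta_k|^2$, and write $F=a+G$ with $a=EF$. Then
$$
|z_1|\le1,\qquad\sum_{k\ge2}k|z_k|^2\le S,\qquad\av{G^2}\le S/4 .
$$
Let $\Phi_p=|a+G|^p-|a|^p-p|a|^{p-2}aG$. Since $EG=0$ we have $\av{\Phi_p}=|F|_p^p-c_p^p|z_1|^p$, so (\ref{e1}) gives $\av{\Phi_4}\le\frac38S(2+S)$. By Taylor's formula and Jensen's inequality,
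$$
\Phi_p=\frac{p(p-1)}2\,G^2\int_0^1|a+sG|^{2\tau}\,2(1-s)\,\d s
\le\frac{p(p-1)}2\,(G^2)^{1-\tau}(\Phi_4/6)^\tau .
$$
H\"older's inequality and the bound $p2^{-\tau}\le4/(\e\log2)<2.2$ now yield
\begin{equation}\label{up}
|F|_p^p-c_p^p\le\frac{p(p-1)}{8}\,2^{-\tau}S(1+S/2)^\tau\le0.275\,(p-1)S(1+S/2)^\tau .
\end{equation}

To bound $H$ from below, note that
$$
\gamma_p-\frac23=\frac{(p-4)^2}{3(p-1)(p+2)}\ge0,\qquad c_p^p=\frac{p-1}p\av{|\cos y|^{p-2}}\ge\frac{p-1}{2p}.
$$
With $r=4S/3$, (\ref{e3}) therefore gives
$$
|H|_p^p-c_p^p\ge c_p^p\big[(1+r)^{1+\tau}-1\big]\ge\frac{(p-1)S}3\int_0^1(1+sr)^\tau\,\d s .
$$
By the reverse Minkowski inequality in $L^\tau(0,1)$, the integral is at least
$$
\big(1+r(1+\tau)^{-1/\tau}\big)^\tau\ge(1+r/\e)^\tau\ge0.98\,(1+S/2)^\tau .
$$
Since $0.98/3>0.275$, comparison with (\ref{up}) completes the proof.
\end{proof}

Complex scalars cause no difficulty in what follows. Indeed, $u\mapsto c_p^{-1}\Re(\e^{is}u)$ embeds the complex space $L^p(\Omega)$ isometrically in the real space $L^p(\Omega\times(0,2\pi))$, with normalised measure in $s$, and commutes with multiplication by real functions on $\Omega$.

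\begin{theorem}\label{Yorke}
Let $X=L^p(\Omega,\mu)$ with $5/3\le p\le4$. If $f:X\to X$ has Lipschitz constant $L$, then every periodic orbit of $\dot x=f(x)$ has period $T\ge2\pi/L$. This is optimal in $(\R^n,\|\cdot\|_{\ell^p})$ for every $n\ge2$.
\end{theorem}

\begin{proof}
Rescale time so that $T=2\pi$. Lemma \ref{Wirt} with $\sigma=1$ gives
$$
\av{\|\D x\|^p}\le\av{\|\D\dot x\|^p}\le L^p\av{\|\D x\|^p}.
$$
The left-hand side is finite and non-zero, because $x$ is $C^1$ and not constant, so $L\ge1$. Equality holds for $f(x)=(x_2,-x_1,0,\dots,0)$.
\end{proof}

The bound $T\ge2\pi/L$ has been claimed for every norm on $\R^n$ (Zevin, 2019), but it fails in $\ell^p$ for large $p$. To see this let $\phi(t)=\sin t+\epsilon\sin2t-\frac{\epsilon}{12}\sin3t$. Looking at $y=0,\pi$ for $\D\phi$, and near $y=\pm\pi/2$ for $\D\dot\phi$, we find that
$$
\max_y|\D\phi|\ge1+\epsilon|\chi_2|-\frac{\epsilon}{12}\chi_3,\qquad
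\max_y|\D\dot\phi|=1+\frac{\epsilon}4\chi_3+O(\epsilon^2),
$$
uniformly in $\xi$. Since $\chi_3=\chi_2^2-1$ and $|\chi_2|\le2$, the first maximum exceeds the second by at least $\epsilon/3+O(\epsilon^2)$. Fix a small $\epsilon>0$ and then a large $n$. The curve $x(t)=(\phi(t+2\pi j/n))_{j=1}^n$ then satisfies
$$
\|\dot x(t)-\dot x(s)\|_{\ell^\infty}\le L_0\|x(t)-x(s)\|_{\ell^\infty}\qquad\mbox{with }L_0<1.
$$
Each coordinate of the map $x(t)\mapsto\dot x(t)$ extends to $\R^n$ with the same Lipschitz constant (McShane, 1934). The resulting vector field has an orbit of period $2\pi$, and its Lipschitz constant in $\ell^p$ is at most $n^{1/p}L_0$, which is less than $1$ for large $p$.

\section{Lipschitz semilinear evolution equations}\label{SEE}

\subsection{The lower bound in a Banach space}

Let $A$ be a closed operator on a complex Banach space $X$ (a real space may be complexified). It costs nothing to replace $A^\alpha$ by a linear map $B$ from $D(A)$ into another Banach space. We assume that $is+A$ is invertible for all real $s\ne0$, and that
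\begin{equation}\label{AB}
\|(is+A)^{-1}\|\le M|s|^{-1},\qquad\|B(is+A)^{-1}\|\le b|s|^{\alpha-1},
\end{equation}
where $M\ge1$ and $0\le\alpha\le1$. The first bound implies the second for $B=I$, with $\alpha=0$ and $b=M$, and for $B=A$, with $\alpha=1$ and $b=M+1$.

If (\ref{sector}) holds, then (\ref{AB}) holds for $B=A^\alpha$ with $b=3M$. Indeed, for $0<\alpha<1$, Balakrishnan's formula for $A^\alpha$ and the resolvent identity give
$$
A^\alpha(is+A)^{-1}=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\lambda^{\alpha-1}\,\frac{\lambda(\lambda+A)^{-1}-is(is+A)^{-1}}{\lambda-is}\,\d\lambda,
$$
whose norm is at most
$$
2\sqrt2M\,\frac{\sin\pi\alpha}{\pi}\int_0^\infty\frac{\lambda^{\alpha-1}}{\lambda+|s|}\,\d\lambda=2\sqrt2M|s|^{\alpha-1}.
$$

A Lipschitz condition controls the H\"older seminorms
$$
[v]_\theta=\sup_{t\ne s}\frac{\|v(t)-v(s)\|}{|t-s|^\theta},
$$
and in these seminorms periodic problems have maximal regularity in every Banach space (Arendt \& Bu, 2004; Arendt et al., 2004). The next lemma uses the dyadic method of those papers. To get the right power of $M$ we estimate each dyadic block in two ways.

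\begin{lemma}\label{Holder}
Assume (\ref{AB}). If $u\in C^1(\R;X)\cap C(\R;D(A))$ is $2\pi$-periodic and $g=\dot u+Au$, then
$$
[Bu]_\theta\le C\theta^{-1}bM^\alpha[g]_\theta\qquad(0<\theta\le1/2).
$$
\end{lemma}

\begin{proof}
For a compactly supported $C^2$ function $m$ on $\R$, with scalar or operator values, set
$$
T_mv(t)=\sum_km(k)\hat v_k\e^{ikt}=\int_\R\check m(r)v(t-r)\,\d r,\qquad\check m(r)=\frac1{2\pi}\int_\R m(s)\e^{isr}\,\d s .
$$
Fix a smooth $\eta$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and let $\varphi(s)=\eta(s)-\eta(2s)$. For $n=1,2,4,\dots$ put $P_n=T_{\varphi(\cdot/n)}$. Then $v=\hat v_0+\sum_nP_nv$ uniformly for every continuous periodic $v$. Since $\int\check\varphi=0$,
\begin{equation}\label{LP1}
\|P_nv\|_\infty\le Cn^{-\theta}[v]_\theta .
\end{equation}
Conversely, Bernstein's inequality gives $\|v(t+h)-v(t)\|\le2\sum_n\min(1,n|h|)\|P_nv\|_\infty$. Summing the two geometric series, we obtain
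\begin{equation}\label{LP2}
[v]_\theta\le C\theta^{-1}\sup_nn^\theta\|P_nv\|_\infty .
\end{equation}

Now fix a smooth $\psi$, supported in $1/4\le|s|\le4$ and equal to $1$ on the support of $\varphi$, and let $m(s)=\psi(s/n)B(is+A)^{-1}$. Since $(ik+A)\hat u_k=\hat g_k$, we have $P_nBu=T_mP_ng$. Each derivative of $B(is+A)^{-1}$ brings one further resolvent, so
$$
\|m(s)\|\le Cbn^{\alpha-1},\qquad\|m''(s)\|\le Cbn^{\alpha-1}(M/n)^2 .
$$
Summing over frequencies shows that the norm of $T_m$, with respect to the supremum norms, is at most $\sum_k\|m(k)\|\le Cbn^\alpha$. On the other hand, two integrations by parts give
$$
\|\check m(r)\|\le Cbn^\alpha\min\{1,M^2/(nr)^2\},
$$
so the norm of $T_m$ is also at most $\int\|\check m\|\le Cbn^\alpha M/n$. Hence
$$
\|P_nBu\|_\infty\le Cbn^\alpha\min(1,M/n)\|P_ng\|_\infty\le CbM^\alpha\|P_ng\|_\infty,
$$
and the lemma follows from (\ref{LP1}) and (\ref{LP2}).
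\end{proof}

This leads to the main result.

\begin{theorem}\label{Main}
There is an absolute constant $c>0$ with the following property. Assume (\ref{AB}), let $\|f(u)-f(v)\|\le L\|B(u-v)\|$ for $u,v\in D(A)$, and let $u$ be a periodic orbit of (\ref{PDE}) with period $T$.
\begin{enumerate}
\item[(i)] If $0\le\alpha<1$ then $LT^{1-\alpha}\ge c/(bM^\alpha)$.
\item[(ii)] If $\alpha=1$ and $Au$ is H\"older continuous with exponent $\theta\in(0,1/2]$, then $L\ge c\theta/(bM)$.
\end{enumerate}
In particular, after decreasing $c$, hypotheses (\ref{Lip}) and (\ref{sector}) imply that
$$
LT^{1-\alpha}\ge cM^{-1-\alpha}\quad\mbox{in case (i)},\qquad L\ge c\theta M^{-2}\quad\mbox{in case (ii)}.
$$
\end{theorem}

\begin{proof}
Let $\omega=2\pi/T$, and replace $u(t)$, $A$, $B$ and $f$ by $u(t/\omega)$, $A/\omega$, $B/\omega^\alpha$ and $f/\omega$. This preserves (\ref{AB}) and changes $L$ to $L\omega^{\alpha-1}$, so we may assume that $T=2\pi$. Put $g(t)=f(u(t))$. This function is not constant, since otherwise $(ik+A)\hat u_k=0$ for all $k\ne0$ and $u$ would be constant.

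By (\ref{AB}), $\|Bx\|\le b(s^\alpha\|x\|+s^{\alpha-1}\|Ax\|)$ for all $s>0$, and therefore
\begin{equation}\label{moment}
\|Bx\|\le2b\|x\|^{1-\alpha}\|Ax\|^\alpha .
\end{equation}
Suppose that $\alpha<1$; we claim that $[g]_{1/2}<\infty$. Since $u$ is Lipschitz in time, (\ref{moment}) shows that if $[Au]_\theta<\infty$ for some $\theta\ge0$, then $g$ is H\"older continuous with exponent $1-\alpha+\alpha\theta$. Lemma \ref{Holder}, applied with $A$ in place of $B$, then shows that $Au$ is H\"older continuous with exponent $\min(1/2,1-\alpha+\alpha\theta)$. Starting from $\theta=0$, after $j$ steps both functions have exponent $\min(1/2,1-\alpha^j)$. This proves the claim. Only finiteness is needed here, so the number of steps does not enter the final constant.

Take $\theta=1/2$ in case (i), and the given $\theta$ in case (ii). In both cases $0<[g]_\theta<\infty$, and Lemma \ref{Holder} gives
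$$
[g]_\theta\le L[Bu]_\theta\le C\theta^{-1}LbM^\alpha[g]_\theta .
$$
Dividing by $[g]_\theta$ proves (i) and (ii). For the last assertion take $B=A^\alpha$ and $b=3M$.
\end{proof}

The same proof applies if $\|f(u)-f(v)\|\le\sum_jL_j\|B_j(u-v)\|$, where finitely many operators $B_j$ satisfy (\ref{AB}) with constants $b_j$ and exponents $\alpha_j<1$. The conclusion is then
\begin{equation}\label{several}
\sum_jL_jb_jM^{\alpha_j}T^{1-\alpha_j}\ge c .
\end{equation}
In Hilbert spaces, Parseval's identity applied to $u(t+h)-u(t)$ gives $LT^{1-\alpha}\ge(2\pi)^{1-\alpha}/b$, with no factor $M^\alpha$ and no extra hypothesis at $\alpha=1$. We show next that in Banach spaces both are needed.

\subsection{Sharpness, and the case $\alpha=1$}

Both examples come from one construction. Given $I\subset\mathbb N$ and weights $w_n>0$, let $X=\ell^1(I,w)\times c_0(I)$ with norm $\|(x,y)\|=\sum w_n|x_n|+\sup|y_n|$. Define
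$$
A(x,y)=(d_nx_n-\beta_ny_n,\ d_ny_n)_{n\in I}
$$
on its maximal domain, which is dense. Inverting each $2\times2$ block shows that
\begin{equation}\label{res}
\|(z+A)^{-1}\|\le\sup_n\frac1{|z+d_n|}+\sum_n\frac{w_n|\beta_n|}{|z+d_n|^2}.
\end{equation}

It is enough to find a periodic curve $u$ for which $g=\dot u+Au$ has the form $(0,(g_n))$, with $(\max_t|g_n(t)|)_n\in c_0(I)$ and
\begin{equation}\label{orbit}
\|g(t)-g(s)\|\le L_0\|A^\alpha(u(t)-u(s))\| .
\end{equation}
Indeed, set $f(u(t))=g(t)$. Extend the real and imaginary parts of each coordinate of $f$ by McShane's theorem, and truncate them at $\pm\max_t|g_n(t)|$. This gives a map $f:D(A^\alpha)\to X$ that satisfies (\ref{Lip}) everywhere with $L=\sqrt2L_0$, and $u$ solves (\ref{PDE}).

To check (\ref{orbit}) we use the numbers $r_n=|\e^{int}-\e^{ins}|$. They satisfy $r_{m+j}\le r_m+r_j$ and $r_j\le r_m+r_{m+j}$. Summing the second inequality over $N<m\le2N$ gives
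\begin{equation}\label{rn}
\sum_{N<n\le3N}r_n\ge\frac N2\,r_j\qquad(1\le j\le N).
\end{equation}

\begin{theorem}\label{Sharp}
For every $M\ge1$ and $0\le\alpha\le1$ there exist a finite-dimensional Banach space, an operator $A$ satisfying (\ref{sector}), and a map $f$ satisfying (\ref{Lip}), such that (\ref{PDE}) has a smooth periodic orbit with
$$
LT^{1-\alpha}\le CM^{-1-\alpha}.
$$
\end{theorem}

\begin{proof}
If $M<24$ take $X=\C$, $A=1$, $f(u)=(1+i)u$ and $u=\e^{it}$. Otherwise let $N=\lfloor M/24\rfloor$ and
$$
I=\{N+1,\dots,3N\},\qquad w_n=\beta_n=1,\qquad d_n=1-in .
$$
For $\Re z\ge0$ we have $|z+d_n|^2\ge1+(\Im z-n)^2$ and $|z|\le|z+d_n|+4N$. So (\ref{res}) gives
$$
\|z(z+A)^{-1}\|\le5N+2N+4N(1+\pi)\le24N\le M .
$$

Let $u=(x,y)$ with $x_n=y_n=\e^{int}$. This has minimal period $2\pi$, and $g=(0,(\e^{int}))$. By subadditivity and (\ref{rn}),
$$
\|g(t)-g(s)\|=\max_{n\in I}r_n\le3\max_{j\le N}r_j\le\frac6N\sum_{n\in I}r_n .
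$$
The first component of $A^\alpha u$ is $(d_n^\alpha(1-\alpha/d_n)\e^{int})_n$, and $|d_n|\ge N+1\ge2$. Hence
$$
\|A^\alpha(u(t)-u(s))\|\ge\tfrac12N^\alpha\sum_{n\in I}r_n .
$$
Thus (\ref{orbit}) holds with $L_0=12N^{-1-\alpha}$, and $N\ge M/48$.
\end{proof}

The second example shows that for $\alpha=1$ no bound holds for all periodic orbits, and that the factor $\theta$ in Theorem \ref{Main}(ii) is of the right order.

\begin{theorem}\label{End}
There is a densely defined operator $A$ on a separable Banach space, with compact inverse and satisfying (\ref{sector}) with $M=3$, that has the following property. For every $\theta\in(0,1/2]$ there is a map $f:D(A)\to X$ with
$$
\|f(u)-f(v)\|\le34\,\theta\,\|A(u-v)\|\qquad\mbox{for all }u,v\in D(A),
$$
for which (\ref{PDE}) has an orbit $u$ of minimal period $2\pi$ with $[Au]_\theta<\infty$.
\end{theorem}

\begin{proof}
Take $I=\mathbb N$, $w_n=1/n$ and $d_n=\beta_n=n$. For $\Re z\ge0$, (\ref{res}) gives
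$$
\|z(z+A)^{-1}\|\le1+\sum_n\frac{|z|}{|z|^2+n^2}\le1+\frac\pi2<3 .
$$
The same estimate at $z=0$, restricted to large $n$, shows that $A^{-1}$ is a norm limit of operators of finite rank.

Let $y_n=n^{-1-\theta}\e^{int}$ and $x_n=y_n/(1+i)$. Then $u=(x,y)\in C^1(\R;X)$, and
$$
Au=\Big(\frac{-i}{1+i}\,n^{-\theta}\e^{int},\ n^{-\theta}\e^{int}\Big)_n,\qquad
g=\big(0,\ (1+i)n^{-\theta}\e^{int}\big)_n .
$$
Since $r_n\le\min(2,n|t-s|)$, we have $[Au]_\theta<\infty$. For any $j\ge1$, applying (\ref{rn}) with $N=j,3j,9j,\dots$ gives
$$
\sum_nn^{-1-\theta}r_n\ge\sum_{l\ge0}(3^{l+1}j)^{-1-\theta}\,\frac{3^lj}2\,r_j=\frac{j^{-\theta}r_j}{6(3^\theta-1)}\ge\frac{j^{-\theta}r_j}{12\theta}.
$$
Consequently
$$
\|g(t)-g(s)\|=\sqrt2\sup_jj^{-\theta}r_j\le12\sqrt2\,\theta\sum_nn^{-1-\theta}r_n\le24\,\theta\,\|A(u(t)-u(s))\| .
$$
This is (\ref{orbit}) with $L_0=24\theta$, and $24\sqrt2<34$.
\end{proof}

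\subsection{The exact constant in $L^p$}

We now return to Lemma \ref{Wirt}. The case $p=2$ of the next theorem is the bound (\ref{HK}) of Herzog \& Kunstmann (2024).

\begin{theorem}\label{Exact}
Suppose that $0\le\alpha<1$ and $|1/p-1/2|\le(1-\alpha)/10$, or that $\alpha=0$ and $5/3\le p\le4$. Let $A$ be the operator of multiplication by a measurable function $\lambda:\Omega\to[0,\infty)$ on $X=L^p(\Omega,\mu)$. If $f$ satisfies (\ref{Lip}), then every periodic orbit of (\ref{PDE}) satisfies
$$
LT^{1-\alpha}\ge\frac{(2\pi)^{1-\alpha}}{m_\alpha},\qquad m_\alpha=\sqrt{\alpha^\alpha(1-\alpha)^{1-\alpha}} .
$$
Equality is attained, for suitable $\lambda$ and $f$, in every non-trivial complex $L^p$ space.
\end{theorem}

\begin{proof}
As before we may take $X$ real and $T=2\pi$, and then we must show that $m_\alpha L\ge1$. Put $v=A^\alpha u$ and $g=f(u)$. For $k\ge1$, almost everywhere on $\Omega$,
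$$
|\hat v_k|=\frac{\lambda^\alpha}{\sqrt{\lambda^2+k^2}}\,|\hat g_k|\le m_\alpha k^{\alpha-1}|\hat g_k| ,
$$
since the fraction is largest when $\lambda^2=k^2\alpha/(1-\alpha)$. Lemma \ref{Wirt} with $\sigma=1-\alpha$ gives
$$
\av{\|\D v\|^p}\le m_\alpha^p\av{\|\D g\|^p}\le(m_\alpha L)^p\av{\|\D v\|^p}.
$$
The left-hand side is finite: if $p<3$ because $v$ is bounded, and otherwise because $\alpha=0$ and $v=u$ is $C^1$. It is non-zero, since if $v$ were constant then so would be $g$, and hence $u$. Therefore $m_\alpha L\ge1$.

For equality take the constant function $\lambda=\sqrt{\alpha/(1-\alpha)}$, with $f(u)=(\lambda+i)u$ and $u(t)=\e^{it}u_0$.
\end{proof}

\section{Some applications}\label{App}

Theorem \ref{Main} applies in the supremum norm, so it needs neither decay of the solution nor growth conditions on the nonlinearity. We illustrate this in the space $X$ of bounded, uniformly continuous functions from $\R$ to $\C$.

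\subsection{Ginzburg--Landau equations}

Consider
$$
u_t=\e^{i\delta}u_{xx}+F(u),\qquad x\in\R,\quad|\delta|<\pi/2,
$$
and let $A=-\e^{i\delta}\partial_x^2$. For $z\ne0$ with $\Re z\ge0$, the operator $(z+A)^{-1}$ is convolution with $\e^{-i\delta}\e^{-\kappa|x|}/2\kappa$, where $\kappa^2=z\e^{-i\delta}$ and $|\arg\kappa|\le\pi/4+|\delta|/2$. Hence
$$
\|z(z+A)^{-1}\|\le\frac{|\kappa|}{\Re\kappa}\le M:=\frac2{\cos\delta}.
$$
If $F$ has Lipschitz constant $L$ on the set of values taken by a periodic orbit, then Theorem \ref{Main} gives
$$
T\ge c\,\frac{\cos\delta}{L}.
$$
This has the right order in the Schr\"odinger limit $|\delta|\to\pi/2$. Indeed, $u=\e^{i(x-t\sin\delta)}$ solves the equation with $F(u)=u\cos\delta$, and has $LT=2\pi|\cot\delta|$.

\subsection{Reaction-diffusion equations with gradient terms}

Differentiating the same kernel gives $\|\partial_x(is+A)^{-1}\|\le1/\Re\kappa\le M|s|^{-1/2}$. So (\ref{AB}) holds for $B=\partial_x$, with $\alpha=1/2$ and $b=M$. Suppose that
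$$
|F(a,q)-F(a',q')|\le L_0|a-a'|+L_1|q-q'|
$$
on the set of values of $(u,u_x)$ along a periodic orbit of $u_t=\e^{i\delta}u_{xx}+F(u,u_x)$. Then (\ref{several}) yields
$$
T\ge c\min\left\{\frac{\cos\delta}{L_0},\ \frac{\cos^3\delta}{L_1^2}\right\}.
$$
The case $\delta=0$ covers systems of two real reaction-diffusion equations with equal diffusion coefficients.

\section*{References}

{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Arendt, W., Batty, C. \& Bu, S. (2004) Fourier multipliers for H\"older continuous functions and maximal regularity. \emph{Studia Math.} 160, 23--51.
\item Arendt, W. \& Bu, S. (2004) Operator-valued Fourier multipliers on periodic Besov spaces and applications. \emph{Proc. Edinb. Math. Soc.} 47, 15--33.
\item Bizo\'n, P., Hunik-Kostyra, D. \& Pelinovsky, D. (2019) Ground state of the conformal flow on $\mathbb S^3$. \emph{Comm. Pure Appl. Math.} 72, 1123--1151.
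\item Busenberg, S., Fisher, D. \& Martelli, M. (1986) Better bounds for periodic solutions of differential equations in Banach spaces. \emph{Proc. Amer. Math. Soc.} 98, 376--378.
\item Busenberg, S., Fisher, D. \& Martelli, M. (1989) Minimal periods of discrete and smooth orbits. \emph{Amer. Math. Monthly} 96, 5--17.
\item \'Cwiszewski, A. \& Klinikowski, W. (2020) Period estimates for autonomous evolution equations with Lipschitz nonlinearities. arXiv:2010.05829.
\item Foschi, D. (2007) Maximizers for the Strichartz inequality. \emph{J. Eur. Math. Soc.} 9, 739--774.
\item Henry, D. (1981) \emph{Geometric theory of semilinear parabolic equations}. Lecture Notes in Math. 840, Springer.
\item Herzog, G. \& Kunstmann, P.C. (2024) Minimal periods for semilinear parabolic equations. \emph{Arch. Math.} 122, 559--573.
\item Lasota, A. \& Yorke, J.A. (1971) Bounds for periodic solutions of differential equations in Banach spaces. \emph{J. Differential Equations} 10, 83--91.
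\item McShane, E.J. (1934) Extension of range of functions. \emph{Bull. Amer. Math. Soc.} 40, 837--842.
\item Nieuwenhuis, M.A.C., Robinson, J.C. \& Steinerberger, S. (2014) Minimal periods for ordinary differential equations in strictly convex Banach spaces and explicit bounds for some $L^p$-spaces. \emph{J. Differential Equations} 256, 2846--2857.
\item Ricard, \'E. \& Xu, Q. (2016) A noncommutative martingale convexity inequality. \emph{Ann. Probab.} 44, 867--882.
\item Rio, E. (2009) Moment inequalities for sums of dependent random variables under projective conditions. \emph{J. Theoret. Probab.} 22, 146--163.
\item Robinson, J.C. \& Vidal-L\'opez, A. (2006) Minimal periods of semilinear evolution equations with Lipschitz nonlinearity. \emph{J. Differential Equations} 220, 396--406.
\item Robinson, J.C. \& Vidal-L\'opez, A. (2013) Minimal periods of semilinear evolution equations with Lipschitz nonlinearity revisited. \emph{J. Differential Equations} 254, 4279--4289.
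\item Yorke, J.A. (1969) Periods of periodic solutions and the Lipschitz constant. \emph{Proc. Amer. Math. Soc.} 22, 509--512.
\item Zevin, A.A. (2019) Minimal period of solutions to Lipschitz differential equations with arbitrary vector norm. arXiv:1911.12081.
\end{list}}

\end{document}
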